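# A short proof of the Glynn–Lin–Liu bound for Poisson's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glynn, Lin and Liu proved that, under two drift conditions and an $m$-step minorization, the expected centered reward up to a regeneration time solves Poisson's equation and obeys explicit bounds. For $m\ge2$ their proof uses renewal equations, the convergence theorem for Harris chains, and a separate analysis of periodic chains. We replace these by one observation: the error in Poisson's equation at a point is the integral of the centered reward against a finite signed invariant measure, and is therefore zero. The proof treats every $m$ and every period at once, and quotes no theorem about Markov chains.

## 1. The theorem

Let $X=(X_n)_{n\ge0}$ be a Markov chain on a measurable space $S$, with transition kernel $P$. All sets and functions are measurable. Kernels act on functions from the left and on measures from the right. We write $\mu h=\int h\,d\mu$, and $\delta_x$ for the unit mass at $x$. A finite signed measure $\mu$ is *invariant* if $\mu P=\mu$.

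Fix $f:S\to[0,\infty)$. The following is Assumption 2.1 of Glynn, Lin and Liu [GLL].

**Assumption.** There are a nonempty set $C$, functions $v_1,v_2:S\to[0,\infty)$, a probability measure $\varphi$, an integer $m\ge1$ and constants $\lambda,b_1,b_2>0$ such that

- **(A1)** $Pv_1\le v_1-f+b_1\mathbf 1_C$;
- **(A2)** $Pv_2\le v_2-1+b_2\mathbf 1_C$;
- **(A3)** $P^m(x,\cdot)\ge\lambda\varphi$ for all $x\in C$.

**The regeneration time.** Generate the chain in consecutive blocks, by the splitting method of Athreya–Ney [AN] and Nummelin [N1].

- A block starting at $x\notin C$ is one ordinary step. It counts as unsuccessful.
- A block starting at $x\in C$ has $m$ steps. A fresh coin declares it *successful* with probability $\lambda$. Its endpoint is drawn from $\varphi$ if it is successful, and from $(P^m(x,\cdot)-\lambda\varphi)/(1-\lambda)$ otherwise. The intermediate states are then drawn from the chain's conditional law given the two endpoints.

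Averaged over its coin, each block is an ordinary path of the chain. Let $\tau$ be the time at which the first successful block ends, with $\tau=\infty$ if there is none. This is the time $T_\beta+m$ of [GLL]. As there, the construction presupposes that the conditional laws exist, which holds for instance when $S$ is standard Borel.

**Theorem** ([GLL, Theorems 2.1 and 2.2]). *Under (A1)–(A3), $P$ has a unique invariant probability $\pi$, and $\pi f\le b_1$. Put $f_c=f-\pi f$. Then*

$$g^*(x)=\mathbb E_x\sum_{j=0}^{\tau-1}f_c(X_j)$$

*is well defined and finite. At every point of $S$ we have $P|g^*|<\infty$,*

$$(P-I)g^*=-f_c, \tag{1}$$

*and*

$$-b_1\Big(v_2+\frac{b_2m}{\lambda}\Big)\le g^*\le v_1+\frac{b_1m}{\lambda}. \tag{2}$$

*In particular, $|g^*|\le\max\{v_1+b_1m/\lambda,\ b_1(v_2+b_2m/\lambda)\}$.*

## 2. Earlier work and what is new

**Earlier results.** Poisson's equation for Harris chains has a classical potential theory; see Neveu [Ne] and Nummelin [N2]. When the chain regenerates at a single state, the regenerative formula is verified by conditioning on the first step [DV; GI]. The same argument works when $m=1$.

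Glynn and Meyn [GM] obtained Lyapunov bounds for general chains by passing to a geometrically sampled chain. They do not obtain the explicit constants in (2). Hervé and Ledoux [HL] obtained computable bounds for $m=1$. As explained in [GLL, Remark 2.4], their extension to $m>1$ requires drift conditions for $P^m$ and aperiodicity.

The only earlier proof of the full theorem that I know is that of [GLL]. Its main difficulty is (1). For $m\ge2$, a shift by one step can land inside a block, so conditioning on the first step fails. The authors instead analyze the asymptotics of $\sum_{j\le n}\mathbb E_xf_c(X_j)$.

**What is new.** The contribution of this note is the proof. Let $G(x,\cdot)$ be the expected occupation measure before $\tau$, so that $g^*=Gf_c$. Equation (1) says that the signed measure

$$\mu_x=\delta_x+\delta_xPG-\delta_xG$$

integrates $f_c$ to zero. This measure compares two ways of going from $x$ to the distribution $\varphi$: take one step and then run to regeneration, or run to regeneration directly. The two have the same initial law and the same terminal law, which forces $\mu_x$ to be invariant. Hence $\mu_x$ is a multiple of $\pi$. No pathwise relation between the two procedures is needed.

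| Task | In [GLL] | Here |
|---|---|---|
| Bounds on sums up to $\tau$ | Comparison theorem, extended to $\tau$ by a martingale argument | One inequality, iterated |
| Existence and uniqueness of $\pi$, and $\pi f\le b_1$ | Quoted from [MT] and [GZ] | Proved directly |
| Equation (1), aperiodic case | Renewal equation, uniform bound on $\mathbb E_xf(X_n)$, convergence to stationarity, limits of convolutions | The one-line identity (6) |
| Equation (1), periodic case | Cyclic decomposition, uniform integrability, limits along subsequences | The same identity |

**Borrowed ideas.** The two lemmas below are classical in kind, and both are proved in full. The series (4) is a block version of the residual-kernel series used by Nummelin and by Hervé and Ledoux. Identity (5) is the occupation measure identity, or Dynkin's formula; see Pitman [P]. For finite chains, it is well known that the initial and terminal laws of a stopping rule determine its occupation measure up to a multiple of $\pi$; see Lovász–Winkler [LW] and Aldous–Fill [AF, §2.2]. That is the principle we apply to $\mu_x$. Lemma 2(a) is a standard moment bound (compare [GZ]), and Lemma 2(b) is the usual Jordan decomposition argument for uniqueness.

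## 3. Proof

Conditions (A1) and (A2) both have the form

$$h+Pv\le v+b\mathbf 1_C,\qquad h,v:S\to[0,\infty),\quad b>0. \tag{D}$$

By induction, (D) gives

$$\sum_{j<n}P^jh+P^nv\le v+nb\qquad(n\ge0). \tag{3}$$

### The occupation kernel

Let $\ell(x)$ be the length of a block starting at $x$, namely $m$ on $C$ and $1$ off $C$. Define

$$A(x,\cdot)=\sum_{j<\ell(x)}P^j(x,\cdot),\qquad K(x,\cdot)=P^{\ell(x)}(x,\cdot)-\lambda\mathbf 1_C(x)\,\varphi .$$

The kernel $K$ is nonnegative by (A3). For a block starting at $x$, the measure $A(x,\cdot)$ is its expected occupation measure, endpoint excluded. The number $K(x,B)$ is the probability that the block is unsuccessful and ends in $B$.

Let $0=t_0<t_1<\cdots$ be the starting times of the blocks. The event $\{t_n<\tau\}$ says that the first $n$ blocks are unsuccessful, so $\mathbb P_x(t_n<\tau,\ X_{t_n}\in\cdot)=K^n(x,\cdot)$. This event is decided before the next block and its coin are generated. That block therefore contributes $K^nA(x,\cdot)$ to the expected occupation measure before $\tau$. Summing over $n$ gives

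$$G(x,B):=\mathbb E_x\sum_{j<\tau}\mathbf 1_B(X_j)=\sum_{n\ge0}K^nA(x,B). \tag{4}$$

All terms are nonnegative, so this does not presuppose that $\tau$ is finite.

**Lemma 1.**

*(a) If (D) holds, then $Gh\le v+bm/\lambda$.*

*(b) If $\alpha$ is a probability measure with $\alpha v_2<\infty$, then $\alpha G$ is a finite measure and*

$$\alpha G(I-P)=\alpha-\varphi. \tag{5}$$

*Proof.* (a) Put $w=v+bm/\lambda$. We claim that $Ah+Kw\le w$. Off $C$ this is (D). On $C$ we have $Kv\le P^mv$ and $K1=1-\lambda$, so (3) gives

$$Ah+Kw\le v+bm+(1-\lambda)\frac{bm}{\lambda}=w .$$

Iterating the claim gives $\sum_{n<N}K^nAh+K^Nw\le w$. Drop the nonnegative term $K^Nw$ and let $N\to\infty$.

(b) Since $A1\ge1$, part (a) and (A2) give

$$\sum_{n\ge0}K^n1\le G1\le v_2+b_2m/\lambda .$$

Hence $\alpha G$ is finite and $K^n1\to0$ pointwise. Fix a set $B$ and let $u=\mathbf 1_B-\varphi(B)$. Since $\varphi u=0$, telescoping the sum that defines $A$ gives $A(u-Pu)=u-Ku$. Since $u$ is bounded, $K^nu\to0$, and telescoping again gives

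$$G(\mathbf 1_B-P\mathbf 1_B)=G(u-Pu)=\sum_{n\ge0}K^n(u-Ku)=u .$$

Integrating against $\alpha$ gives (5) evaluated at $B$. ∎

### Invariant measures

**Lemma 2.**

*(a) If (D) holds and $\rho$ is a finite nonnegative invariant measure, then $\rho h\le b\,\rho(C)$.*

*(b) A finite signed invariant measure $\mu$ with $\mu(S)=0$ is zero.*

*Proof.* (a) Let $u_k=\min(v,k)$. Then $Pu_k\le\min(v+b,k)\le u_k+b$. The functions $u_k-Pu_k$ are thus bounded below by $-b$. They have $\rho$-integral zero, and as $k\to\infty$ they converge pointwise to $v-Pv\ge h-b\mathbf 1_C$. Fatou's lemma gives the claim.

(b) Let $\mu=\mu^+-\mu^-$ be the Jordan decomposition. From $\mu=\mu P\le\mu^+P$ we get $\mu^+\le\mu^+P$. These two measures have the same mass, so they are equal. Thus $\mu^+$ is invariant, and so is $\mu^-$.

If $\mu\ne0$ and $\mu(S)=0$, then both $\mu^+$ and $\mu^-$ are nonzero. Part (a) and (A2) give $\mu^\pm(C)>0$. By (A3),

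$$\mu^\pm=\mu^\pm P^m\ge\lambda\,\mu^\pm(C)\,\varphi .$$

Both measures dominate a positive multiple of $\varphi$, which contradicts their mutual singularity. ∎

### Proof of the theorem

By (3), $P^nv_2$ is finite everywhere. By (A3), $\lambda\,\varphi v_2\le P^mv_2(z)<\infty$ for any $z\in C$. So Lemma 1(b) applies to $\varphi$, and to $\delta_x$ and $\delta_xP$ for every $x$.

Taking $\alpha=\varphi$ shows that $\varphi G$ is a finite invariant measure. Its mass is at least $1$, so it normalizes to an invariant probability $\pi$. By Lemma 2(b), every finite signed invariant measure $\mu$ equals $\mu(S)\pi$. In particular, $\pi$ is the only invariant probability. Lemma 2(a) and (A1) give $\pi f\le b_1$.

By Lemma 1(a),

$$0\le Gf\le v_1+\frac{b_1m}{\lambda},\qquad 0\le G1\le v_2+\frac{b_2m}{\lambda}.$$

Since $|f_c|\le f+b_1$ and $Pv_i\le v_i+b_i$, both $G|f_c|$ and $PG|f_c|$ are finite everywhere. Hence $g^*=Gf-(\pi f)\,G1$ is well defined, satisfies $P|g^*|<\infty$, and obeys (2).

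Finally, fix $x$ and consider the finite signed measure $\mu_x=\delta_x+\delta_xPG-\delta_xG$. By (5),

$$\mu_x(I-P)=(\delta_x-\delta_xP)+(\delta_xP-\varphi)-(\delta_x-\varphi)=0. \tag{6}$$

So $\mu_x=\mu_x(S)\,\pi$. The function $f_c$ is integrable against $\pi$ and against each of the three terms of $\mu_x$. Therefore

$$f_c(x)+Pg^*(x)-g^*(x)=\mu_xf_c=\mu_x(S)\,\pi f_c=0,$$

which is (1). ∎

## 4. Complements

The proof is complete. The following by-products are not used in it.

**A sharper bound.** In (2), each $v_i$ may be replaced by $v_i-\varphi v_i$:

$$-b_1\Big(v_2-\varphi v_2+\frac{b_2m}{\lambda}\Big)\le g^*\le v_1-\varphi v_1+\frac{b_1m}{\lambda}.$$

Indeed, under (D) we have $\varphi v<\infty$, by (3) and (A3). Repeat the proof of Lemma 1(a) with $c=bm/\lambda-\varphi v$ and $w=v+c$. On $C$,

$$Ah+Kw\le v+bm-\lambda\,\varphi v+(1-\lambda)c=w,$$

and off $C$ the inequality $Ah+Kw\le w$ is again (D). Since $w$ is bounded below and $K^N1\to0$, we have $\liminf_NK^Nw\ge0$. Iteration therefore gives $Gh\le w$, and the bound follows as before. For $m=1$, a correction of this form already appears in the constant of [HL], as quoted in [GLL, §4].

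**The solution is canonical.** Suppose a second set of data satisfies (A1)–(A3) for the same $P$ and $f$. Denote its minorizing measure, occupation kernel and solution by $\varphi'$, $G'$ and $g'$. By (5),

$$\delta_x(G-G')(I-P)=\varphi'-\varphi\qquad\text{for every }x.$$

Thus $(\delta_x-\delta_y)(G-G')$ is invariant for all $x,y$, and so it integrates $f_c$ to zero. This says that $g^*-g'$ is constant. If $\varphi'=\varphi$, then $\delta_x(G-G')$ is itself invariant, and $g'=g^*$. So for a given $\varphi$, the solution does not depend on $C$, $m$ or $\lambda$.

**Periodic chains.** The periodic part of the proof in [GLL] takes $C$ to lie in one cyclic class. The hypotheses do not force this. For example, let $S=\{0,1,2\}$ and

$$P(0,1)=P(1,0)=1,\qquad P(2,0)=P(2,1)=\tfrac12 .$$

For $0\le f\le1$, conditions (A1)–(A3) hold with $C=\{0,2\}$, $m=2$, $\lambda=\frac12$, $\varphi=\delta_0$, $v_1=v_2=\mathbf 1_{\{1\}}$ and $b_1=b_2=2$. The state $2\in C$ lies in no cyclic class, and removing it from $C$ changes $\tau$. The proof in Section 3 makes no such reduction and covers this case as it stands.
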